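\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{ntt}{Notation}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\X}{\mathfrak{X}_{0,1}^n}
\newcommand{\Sch}{\mathcal{S}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Products of strictly singular operators]{Products of strictly
singular operators in Tsirelson like spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46B03, 46B06, 46B45, 47B07}
\keywords{Strictly singular operators, spreading models, saturation under
constraints}

\begin{abstract}
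We give a short proof of a theorem of Argyros, Beanland and Motakis: on
every infinite dimensional subspace of their reflexive space $\X$, the
strictly singular operators form a non-separable ideal in which all
products of $n+1$ factors are compact, while some product of $n$ factors
is not. The argument works directly with the equation defining the norm.
An inequality between restrictions to intervals replaces the tree analysis
of norming functionals, and arithmetic means replace special convex
combinations.
\end{abstract}

\maketitle

\section*{Introduction}

An operator is strictly singular if it is bounded below on no infinite
dimensional subspace. Such operators need not be compact, but their
products often are. V. Milman \cite{M} showed that two factors suffice on
$L_p[0,1]$ and on $C[0,1]$. S. A. Argyros, K. Beanland and P. Motakis
proved that the number of factors required can be prescribed, and can be
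made the same on all subspaces. Our purpose is to give a simpler proof of
their result, for the same spaces.

\begin{thm}[{\cite[Theorem 0.1]{ABM}}]\label{main}
Let $n\in\nn$. There is a reflexive space $\X$ with a $1$-unconditional
basis, each of whose closed infinite dimensional subspaces $Y$ has the
following properties.
\begin{enumerate}
\item[(i)] The strictly singular operators on $Y$ form a non-separable
ideal $\Sch(Y)$.
\item[(ii)] Every product of $n+1$ members of $\Sch(Y)$ is compact.
\item[(iii)] Some product of $n$ members of $\Sch(Y)$ is not compact.
\end{enumerate}
\end{thm}

The norm of $\X$ solves an equation of the form
\[
\|x\|=\max\Big\{\|x\|_\infty,\ \sup\sum_{q=1}^d\|E_qx\|_{j_q}\Big\},
\]
where $\|x\|_j$ is the largest mean of the norms of $j$ successive pieces
of $x$, the intervals $E_q$ are admissible for the Schreier family
$\Sch_n$, and $j_q>\max E_{q-1}$. Constraints of this kind go back to
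E. Odell and Th. Schlumprecht \cite{OS1,OS2}. Variants of $\X$ were later
used to study Krivine sets \cite{BFM} and asymptotic symmetry \cite{KM}.
We know of no proof of Theorem \ref{main} other than the original one.

We keep the plan of \cite{ABM}. Weakly null sequences are sorted into $n+1$
classes, here called levels, and a strictly singular operator is shown to
raise the level. Counting classes of sequences to obtain compact products
appears already in \cite{ADST}. The main difficulty is to prove that an
operator which preserves a level is an isomorphism on some subspace. For
this one blocks two sequences in the same way and shows that the results
$\{z_i\}_i$ and $\{w_i\}_i$ are equivalent. In \cite[Section 4]{ABM} each
$z_i$ is cut into three parts according to the tree analysis of a
functional, and three new functionals are built by separate inductions,
with twelve cases in all. We prove instead that, for $z=\sum a_iz_i$ and
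$w=\sum a_iw_i$ with $|a_i|\le1$,
\[
\|Ez\|\le 2\|Ew\|+C\e(E)\quad\text{for all intervals }E,
\]
where $\e(E)$ decays geometrically with the index of the first block that
$E$ meets. Since the same intervals occur on both sides, the constraints
carry over from $z$ to $w$. The inequality is trivial for large $C$, and
one application of the norm equation improves $C$ to $9C/10$ as long as
$C\ge10$. This is Lemma \ref{comparison}, the main new step.

Two further changes shorten the rest. First, a single averaging moves a
sequence from one level to the next, so neither special convex combinations
nor their estimates are needed. For $n=1$ this is the alternation of sums
and averages found in \cite{ABM,KM}. Second, we obtain the operators for
(i) and (iii) by factoring through Schreier spaces. Their boundedness uses
the dyadic decomposition from \cite[Proposition 3.1]{ADT}, as in
\cite{ABM}. Deducing strict singularity from $c_0$-saturation is an idea
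used by A. Manoussakis and A. Pelczar-Barwacz \cite{MP}.

Section 1 lists the general facts that we quote; no result of \cite{ABM} is
assumed. Section 2 defines the space, Section 3 treats the levels, and
Section 4 proves the equivalence of block sequences. Theorem \ref{main} is
completed in Section 5.

\section{Preliminaries}

\subsection*{Block sequences}
Spaces are real, subspaces are closed and infinite dimensional, and
intervals are finite intervals of $\nn$. We write $Ex$ for the restriction
of $x$ to $E$. A \emph{block sequence} will always be a bounded sequence
$\{x_i\}_i$ given together with non-empty intervals $I_1<I_2<\cdots$ that
\emph{carry} it, meaning that $\supp x_i\subset I_i$.

A \emph{blocking} of a sequence $\{x_i\}_i$ is a sequence
$\{\sum_{i\in F_m}c_ix_i\}_m$, where $F_1<F_2<\cdots$ are finite and
$0\le c_i\le1$. A blocking of a blocking is again a blocking. Two sequences
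are \emph{close} if $\sum_i\|x_i-y_i\|<\infty$. They remain close when both
are blocked in the same way.

We use the following standard facts about a space with an unconditional
basis \cite[Sections 1.a and 1.c]{LT}. Every subspace contains a sequence
close to a normalized block sequence. A sequence close to a seminormalized
block sequence is equivalent to it, once finitely many terms are dropped
from both. By James' theorem, if the space is not reflexive, then some
normalized block sequence is equivalent to the usual basis of $c_0$ or
$\ell_1$.

\subsection*{The Schreier families}
The family $\Sch_0$ consists of the singletons and the empty set. The
non-empty members of $\Sch_{k+1}$ are the unions of non-empty sets
$F_1<\cdots<F_d$ in $\Sch_k$ with $d\le\min F_1$; see \cite{AA}. These
families increase with $k$. They are compact in $\{0,1\}^\nn$, hereditary
(closed under subsets) and spreading (closed under moving elements to the
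right). By induction on $r$,
\begin{equation}\label{convolution}
F_1<\cdots<F_d\text{ in }\Sch_k,\quad \{\min F_q\}_{q=1}^d\in\Sch_r
\quad\Longrightarrow\quad \bigcup_{q=1}^dF_q\in\Sch_{k+r}.
\end{equation}

A bounded sequence \emph{generates an $\ell_1^r$ spreading model} if, for
some $\theta>0$, we have
$\|\sum_{i\in F}a_ix_i\|\ge\theta\sum_{i\in F}|a_i|$ for all $F\in\Sch_r$
and all scalars $a_i$. This property passes to subsequences. For $r=0$ it
says that the sequence is seminormalized.

We need one case of the dichotomy of I. Gasparis \cite{G}.

\begin{prp}\label{dichotomy}
Let $\mathcal F$ be a hereditary family of finite subsets of $\nn$ and let
$r\in\nn$. Every infinite subset of $\nn$ contains an infinite set $M$ such
that either all $\Sch_r$ subsets of $M$ belong to $\mathcal F$, or all
members of $\mathcal F$ contained in $M$ belong to $\Sch_r$.
\end{prp}

This is the Ramsey theorem for clopen colourings \cite{NW}: colour an
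infinite set according to whether its longest initial segment in $\Sch_r$
belongs to $\mathcal F$.

\subsection*{The Schreier spaces}
Let $Z_r$ be the completion of $c_{00}$ under the norm
$\max_{F\in\Sch_r}\sum_{i\in F}|a_i|$, and let $\{t_i\}_i$ be its unit
vector basis. Sending $a$ to the function $F\mapsto\sum_{i\in F}a_i$ embeds
$Z_r$ into $C(\Sch_r)$. For countable compact $K$, every subspace of $C(K)$
contains a copy of $c_0$ \cite{PS}. Hence every operator from a reflexive
space into $Z_r$ is strictly singular.

\section{The space $\X$}

From now on $n\ge1$ is fixed.

\begin{ntt}
Given a norm on $c_{00}$ and $j\ge2$, put
\[
\|x\|_j=\sup\Big\{\frac1j\sum_{p=1}^j\|G_px\|:\
G_1<\cdots<G_j\text{ intervals}\Big\}.
\]
For $0\le k\le n$, a \emph{$k$-system} is a finite sequence
$P=\{(E_q,j_q)\}_{q=1}^d$, where $E_1<\cdots<E_d$ are non-empty intervals,
$2\le j_1<\cdots<j_d$ are integers, and
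\[
\{\min E_q\}_{q=1}^d\in\Sch_k,\qquad j_q>\max E_{q-1}\quad(q>1).
\]
The pair $(E_q,j_q)$ is a \emph{term} of \emph{size} $j_q$. A term
\emph{meets} a set if its interval does, and $P$ meets a set if one of its
terms does. We also regard $P$ as the seminorm
\[
P(x)=\sum_{q=1}^d\|E_qx\|_{j_q}.
\]
\end{ntt}

\subsection*{The norm}
The space $\X$ is the completion of $c_{00}$ under the norm satisfying
\begin{equation}\label{norm}
\|x\|=\max\big\{\|x\|_\infty,\ \sup\{P(x):P\text{ is an $n$-system}\}\big\}.
\end{equation}
To obtain it, start with $\|\cdot\|_\infty$ and repeatedly substitute the
current norm into the right hand side. This gives an increasing sequence of
$1$-unconditional norms below the $\ell_1$ norm, and the limit satisfies
\eqref{norm}. Thus the unit vectors form a normalized $1$-unconditional
basis. Equation \eqref{norm} is the formula in the introduction of
\cite{ABM}; by unconditionality it makes no difference whether finite sets
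or intervals are used.

\begin{rmk}\label{basic}
The following facts will be used repeatedly.
\begin{enumerate}
\item[(i)] We have $\|x\|_2\le\|x\|\le2\|x\|_2$. Also
$\|x\|_{j+1}\le\|x\|_j$, since discarding the smallest of $j+1$ numbers
does not lower their mean.
\item[(ii)] Deleting terms of a $k$-system, or shrinking its intervals,
leaves a $k$-system. So for a vector supported in an interval $E$ it
suffices to consider systems whose intervals lie inside $E$.
\item[(iii)] For $k\ge1$, a $k$-system splits into at most $\min E_1$
consecutive $(k-1)$-systems.
\end{enumerate}
\end{rmk}

\section{Spreading models of $\X$}

We attach a level in $\{0,\ldots,n\}$ to sequences, and show that blocking
moves them through the cycle $0\to1\to\cdots\to n\to0$.

\subsection*{Levels of block sequences}
For $0\le k<n$ and $s\ge2$ set
\[
|x|_{k,s}=\sup\{P(x):P\text{ is a $k$-system with all sizes at least }s\},
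\]
and set $|x|_{n,s}=\|x\|$. These are seminorms on $\X$, dominated by the
norm, non-decreasing in $k$ and non-increasing in $s$. Note that
$|x|_{0,s}=\|x\|_s$.

\begin{dfn}
Let $0\le k\le n$. A bounded sequence $\{x_i\}_i$ in $\X$ is
\emph{$k$-small} if $|x_i|_{k,s}\to0$ as $\min\{i,s\}\to\infty$. It is
\emph{$k$-large} if $\liminf_i|x_i|_{k,s_i}>0$ for some $s_i\to\infty$. It
has \emph{level $k$} if it is seminormalized, $k$-large and, when $k\ge1$,
also $(k-1)$-small.
\end{dfn}

For $k<n$, smallness corresponds to the vanishing of the index $\alpha_k$
of \cite{ABM}. Smallness and largeness survive passage to subsequences and
norm null perturbations. Every seminormalized sequence has a subsequence
with a level. Indeed, it is not $n$-small, and if $k$ is least such that it
is not $k$-small, then it has a $k$-large subsequence.

We say that a statement holds \emph{after thinning} if it holds for some
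subsequence and for all further subsequences, each renumbered along with
its intervals $I_i$. Finitely many thinnings, even of different sequences,
can therefore be made along one set of indices. Throughout,
$\e_i=10^{-i}$. The next three lemmas are versions of estimates in
\cite[Propositions 3.5 and 3.6]{ABM}.

\begin{lem}\label{large}
Let $0\le k<n$ and let $\{x_i\}_i$ be a $k$-large block sequence. After
thinning, there are $\theta>0$ and $k$-systems $P_i$ inside $I_i$, with
sizes at least $i$ and $P_i(x_i)\ge\theta$, such that the systems $P_i$,
$i\in F$, together form a $(k+r)$-system whenever $F\in\Sch_r$ and
$r\le n-k$. In particular
\begin{equation}\label{lower}
\sum_{i\in F}P_i(x)\le\|x\|\qquad(x\in\X,\ F\in\Sch_{n-k}),
\end{equation}
and $\{x_i\}_i$ generates an $\ell_1^{n-k}$ spreading model.
\end{lem}

\begin{proof}
Largeness lets us choose the vectors and the systems in turn, so that the
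sizes in $P_i$ exceed $i$, $\max I_{i-1}$ and all sizes in $P_{i-1}$. Since
$\min I_i\ge i$, the assertion about $F$ follows from spreading and
\eqref{convolution}. For the last statement apply \eqref{lower} to
$x=\sum_{i\in F}a_ix_i$.
\end{proof}

\begin{lem}\label{tail}
Let $1\le k\le n$ and let $\{x_i\}_i$ be a $(k-1)$-small block sequence.
After thinning, the following holds. If a $k$-system $P$ meets one of
$I_1,\ldots,I_{i-1}$, then the terms of $P$ meeting $I_i$, apart from the
first such term, contribute at most $\e_i$ in total to $P(x_i)$.
\end{lem}

\begin{proof}
Each of these terms follows a term meeting $I_i$, so its size exceeds
$\min I_i$. By Remark \ref{basic} they form at most
$\min E_1\le\max I_{i-1}$ many $(k-1)$-systems. Their contribution is thus
at most
\[
(\max I_{i-1})\,|x_i|_{k-1,\min I_i}.
\]
Once $x_{i-1}$ is chosen, smallness makes this at most $\e_i$ for every
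sufficiently late choice of $x_i$.
\end{proof}

\begin{lem}\label{czero}
Let $\{x_i\}_i$ be an $(n-1)$-small block sequence in the unit ball. After
thinning, $\|\sum_{i\in F}x_i\|\le2$ for all $F\in\Sch_1$.
\end{lem}

\begin{proof}
Thin as in Lemma \ref{tail} with $k=n$, and put
\[
M_N=\lim_{s\to\infty}\sup\Big\{\Big\|\sum_{i\in F}x_i\Big\|:\
\#F=N,\ \min F\ge s\Big\}\le N.
\]
It suffices to prove that $M_N\le1$ for all $N$. We can then choose the
$N$th vector of the subsequence so late that all sums of $N$ vectors from
that point on have norm at most $2$.

Let $\#F=N\ge2$ and $s=\min F\ge2$. Set $x=\sum_{i\in F}x_i$ and
$\eta=\sum_{i\in F}(\|x_i\|_s+\e_i)$. For fixed $N$, smallness gives
$\eta\to0$ as $s\to\infty$, uniformly in $F$.

Consider an $n$-system $P$. We may assume that each term meets some $I_i$
with $i\in F$. Let $I_m$ be the first of these intervals met by $E_1$, and
let $P'$ be $P$ without its first term. The sizes in $P'$ exceed $s$, so
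Lemma \ref{tail} gives $P'(x_i)\le\|x_i\|_s+\e_i$ for $i>m$. If $P'$ meets
$I_m$, then $E_1$ meets no later $I_i$, and
$P(x)\le P(x_m)+\eta\le1+\eta$. Otherwise $P(x)\le\|x\|_2+\eta$. Therefore
\[
\|x\|\le\max\{1,\|x\|_2\}+\eta.
\]
Of two successive intervals, either the first misses $I_{\max F}$ or the
second misses $I_{\min F}$. Hence
$2\|x\|_2\le\|x\|+\max_{i\in F}\|x-x_i\|$. Letting $s\to\infty$ we get
\[
M_N\le\max\{1,(M_N+M_{N-1})/2\},
\]
and $M_N\le1$ follows by induction.
\end{proof}

Let $D_m=\{2^m,\ldots,2^{m+1}-1\}$, a member of $\Sch_1$. The
\emph{averages} of $\{x_i\}_i$ are the vectors
$\bar x_m=2^{-m}\sum_{i\in D_m}x_i$. We let $\bar x_m$ be carried by the
smallest interval containing $\bigcup_{i\in D_m}I_i$.

\begin{prp}\label{cycle}
Let $\{x_i\}_i$ be a block sequence and $0\le k<n$. After thinning, the
following hold.
\begin{enumerate}
\item[(i)] The sequence $\{\bar x_m\}_m$ is $0$-small. If $\{x_i\}_i$ is
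$k$-small, then $\{\bar x_m\}_m$ is $(k+1)$-small.
\item[(ii)] If $\{x_i\}_i$ has level $k$, then $\{\bar x_m\}_m$ has level
$k+1$.
\item[(iii)] If $\{x_i\}_i$ has level $n$, then $\{2^m\bar x_m\}_m$ has
level $0$.
\end{enumerate}
\end{prp}

\begin{proof}
We may assume that $\|x_i\|\le1$.

(i) Given $s$ successive intervals $G_p$, at most $s+2^m$ of the sets
$G_p\cap I_i$, $i\in D_m$, are non-empty. So
$\|\bar x_m\|_s\le2^{-m}+1/s$, which is the first assertion. For $k=n-1$
the second follows from Lemma \ref{czero}. For $k<n-1$, apply Lemma
\ref{tail} to a $(k+1)$-system $P$ with sizes at least $s$. We have
$P(x_i)\le1$ when $I_i$ is the first interval met by $P$, and
$P(x_i)\le\|x_i\|_s+\e_i$ for every other $i$. Thus
\[
|\bar x_m|_{k+1,s}\le2^{1-m}+\max_{i\in D_m}\|x_i\|_s,
\]
which tends to zero as $\min\{m,s\}\to\infty$.

(ii) The averages are $k$-small by (i). The systems $P_i$, $i\in D_m$, of
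Lemma \ref{large} form a $(k+1)$-system with sizes at least $2^m$. Hence
$|\bar x_m|_{k+1,2^m}\ge\theta$.

(iii) The sums $z_m=2^m\bar x_m$ are bounded by Lemma \ref{czero}, and
$\|z_m\|_{2^m}\ge\inf_i\|x_i\|>0$.
\end{proof}

\begin{cor}\label{nol1}
For $0\le k\le n$, no $k$-small block sequence generates an $\ell_1^{n-k}$
spreading model.
\end{cor}

\begin{proof}
Use downward induction on $k$. An $n$-small sequence is norm null. If
$\{x_i\}_i$ were a counterexample for some $k<n$, then after thinning its
averages would be $(k+1)$-small. They would also generate an
$\ell_1^{n-k-1}$ spreading model, because
$\bigcup_{m\in F}D_m\in\Sch_{n-k}$ for $F\in\Sch_{n-k-1}$.
\end{proof}

\subsection*{Levels in subspaces of $\X$}

\begin{prp}\label{everywhere}
Every seminormalized block sequence has blockings of all levels
$0,\ldots,n$. Consequently, for each $0\le k\le n$, every subspace of $\X$
contains a sequence close to a block sequence of level $k$.
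\end{prp}

\begin{proof}
Pass to a subsequence with a level and apply Proposition \ref{cycle}
repeatedly. For the second statement, start with a sequence in the subspace
that is close to a normalized block sequence, and block both in the same
way.
\end{proof}

\begin{cor}\label{reflexive}
For every $n$, $\X$ is a reflexive space.
\end{cor}

\begin{proof}
Otherwise some block sequence is equivalent to the basis of $c_0$ or
$\ell_1$, and then so are all its seminormalized blockings. A blocking of
level $0$ excludes $c_0$ by Lemma \ref{large}. One of level $n$ excludes
$\ell_1$ by Lemma \ref{czero}.
\end{proof}

\section{Equivalent block sequences in $\X$}

This section proves the following form of \cite[Proposition 4.1]{ABM}.

\begin{prp}\label{equivalent}
Two block sequences of the same level, carried by the same intervals, can
be blocked in the same way so as to give equivalent seminormalized
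sequences.
\end{prp}

Averaging will produce pairs of vectors whose restrictions to any one
interval have comparable norms, up to a small error; compare
\cite[Lemma 4.8]{ABM}. The next lemma extends such a comparison to linear
combinations.

\begin{lem}\label{comparison}
Let $\{z_i\}_i$ and $\{w_i\}_i$ be block sequences carried by the same
intervals $I_i$. Suppose that $\{z_i\}_i$ is $(n-1)$-small and that, for
some $\delta_i\to0$,
\[
\|Ez_i\|\le\|Ew_i\|+\delta_i\quad\text{for all $i$ and all intervals }E.
\]
Then, along a common subsequence,
\[
\Big\|\sum_ia_iz_i\Big\|\le2\Big\|\sum_ia_iw_i\Big\|+\max_i|a_i|
\qquad(a\in c_{00}).
\]
\end{lem}

\begin{proof}
Thin so that $\delta_i\le\e_i$ and Lemma \ref{tail} holds for $\{z_i\}_i$
with $k=n$. Fix $a\in c_{00}$ with $\max_i|a_i|=1$, and put $z=\sum a_iz_i$
and $w=\sum a_iw_i$. For an interval $E$ let $\e(E)=\e_m$, where $I_m$ is
the first of the $I_i$ that $E$ meets, and let $\e(E)=0$ if there is none.
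By hypothesis,
\begin{equation}\label{single}
\|Ez\|\le\|Ew\|+\e(E)\quad\text{if $E$ meets at most one }I_i.
\end{equation}
Consider the statement
\begin{equation}\label{H}
\|Ez\|\le2\|Ew\|+C\e(E)\quad\text{for all intervals }E.
\end{equation}
It holds for some $C$, since $a$ is finitely supported. We show that if it
holds for some $C\ge10$, then it holds for $9C/10$. By iteration it then
holds for $C=10$, which proves the lemma because $\e(E)\le1/10$. So assume
\eqref{H} with $C\ge10$.

\smallskip
\noindent\emph{Step 1: one term.} We claim that for every interval $E$ and
every $j\ge2$,
\begin{equation}\label{term}
\|Ez\|_j\le2\|Ew\|_j+\tfrac35C\e(E).
\end{equation}
We may suppose that $\e(E)=\e_m$ for some $m$. Take $j$ successive,
possibly empty, subintervals $G$ of $E$. At most one of them meets both
$I_m$ and a later $I_i$, and for this one $\|Gz\|-2\|Gw\|\le C\e_m$. Each
of the others either meets only $I_m$ or misses $I_m$. By \eqref{single} or
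\eqref{H} respectively, it satisfies $\|Gz\|-2\|Gw\|\le C\e_m/10$. The mean
of the $j$ differences is at most $(\frac1j+\frac1{10})C\e_m$, and
\eqref{term} follows.

\smallskip
\noindent\emph{Step 2: a system.} Let $P$ be a non-empty $n$-system inside
$E$, each term of which meets some $I_i$. Say that a term \emph{belongs to}
$i$ if $I_i$ is the first of these intervals that it meets. The terms
belonging to $i$ are consecutive, and all but the last of them meet only
$I_i$. Let the first term of $P$ belong to $m$, so that $\e_m\le\e(E)$. We
change $P$ in two ways.
\begin{enumerate}
\item[(a)] For each $i>m$, delete all terms belonging to $i$ except the
first and the last. By Lemma \ref{tail}, the deleted terms contribute at
most $\e_i$ to $P(z)$.
\item[(b)] If several terms belong to $m$, replace all but the last of them
by the single term $(G,2)$, where $G$ is the smallest interval containing
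the replaced intervals. Then $G$ meets only $I_m$. By \eqref{norm} and
\eqref{single}, the contribution of the replaced terms to $P(z)$ is at most
\[
\|Gz\|\le\|Gw\|+\e_m\le2\|Gw\|_2+\e_m.
\]
\end{enumerate}
The result $Q$ is an $n$-system. Indeed, its left endpoints are among those
of $P$, its sizes still increase, and in (b) the term following $(G,2)$ had
a predecessor in $P$ that ended at $\max G$. As $Q$ lies inside $E$, we
have $Q(w)\le\|Ew\|$.

Among the unchanged terms, one belongs to $m$ and at most two belong to
each $i>m$. Applying \eqref{term} to them gives
\begin{align*}
P(z)&\le2Q(w)+\sum_{i\ge m}\e_i+\frac35C\Big(\e_m+2\sum_{i>m}\e_i\Big)\\
&=2Q(w)+\Big(\frac{10}9+\frac{11}{15}C\Big)\e_m
\le2\|Ew\|+\frac9{10}C\e(E),
\end{align*}
where the last step uses $C\ge10$. Finally, \eqref{single} gives
\[
\|Ez\|_\infty\le\max_i\|(E\cap I_i)z\|\le\|Ew\|+\e(E).
\]
By \eqref{norm}, statement \eqref{H} holds with $9C/10$ in place of $C$.
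\end{proof}

\begin{proof}[Proof of Proposition \ref{equivalent}]
Call the sequences $\{x_i\}_i$ and $\{y_i\}_i$. Applying Proposition
\ref{cycle} to both at once, we may assume that they have level $n-1$.
After thinning, both generate $\ell_1^1$ spreading models with some
constant $\theta>0$, and both sequences of averages have level $n$. Let $K$
bound the norms of all $x_i$ and $y_i$.

If an interval $E$ contains exactly $p$ of the intervals $I_i$, $i\in D_m$,
then it meets at most $p+2$ of them. By unconditionality
$\|E\bar y_m\|\ge\theta p2^{-m}$, and so
\[
\|E\bar x_m\|\le K(p+2)2^{-m}\le\frac K\theta\|E\bar y_m\|+2^{1-m}K.
\]
Apply Lemma \ref{comparison} to $z_m=\bar x_m$ and
$w_m=(K/\theta)\bar y_m$. Since
$\theta\max_m|a_m|\le\|\sum a_m\bar y_m\|$, we find that $\{\bar y_m\}_m$
dominates $\{\bar x_m\}_m$ along a subsequence. By symmetry, the reverse
domination holds along a further subsequence.
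\end{proof}

We also recover the quasi-minimality of $\X$, proved in \cite{ABM}.

\begin{cor}
Any two subspaces of $\X$ have isomorphic subspaces.
\end{cor}

\begin{proof}
By Proposition \ref{everywhere}, the two subspaces contain sequences close
to block sequences of level $0$. Pass to subsequences whose supports
alternate. These are carried by common intervals, so Proposition
\ref{equivalent} applies.
\end{proof}

\section{Strictly singular operators}

Fix a subspace $Y$ of $\X$. We first show that strictly singular operators
raise the level, and then construct ones that raise it by exactly one.

\begin{thm}\label{raise}
Let $T:Y\to\X$ be strictly singular and let $\{u_i\}_i$ be a weakly null
sequence in $Y$. If $\{u_i\}_i$ has level $k$ and $\{Tu_i\}_i$ has level
$l$, then $l>k$.
\end{thm}

\begin{proof}
Both sequences are weakly null. After passing to a subsequence, a gliding
hump gives intervals $I_1<I_2<\cdots$ such that the vectors $x_i=I_iu_i$
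and $y_i=I_iTu_i$ form seminormalized block sequences close to $\{u_i\}_i$
and $\{Tu_i\}_i$. Their levels are $k$ and $l$.

Suppose that $l<k$. By Lemma \ref{large} we may assume that $\{y_i\}_i$
generates an $\ell_1^{n-l}$ spreading model. After finitely many terms are
dropped, so does $\{Tu_i\}_i$, hence $\{u_i\}_i$, and hence $\{x_i\}_i$.
But $\{x_i\}_i$ is $l$-small, contrary to Corollary \ref{nol1}.

Suppose that $l=k$. Block $\{x_i\}_i$ and $\{y_i\}_i$ as in Proposition
\ref{equivalent}, and let $\{v_m\}_m$ be the same blocking of $\{u_i\}_i$.
Then $\{v_m\}_m$ and $\{Tv_m\}_m$ are close to equivalent seminormalized
block sequences. So $T$ is an isomorphism on the closed span of a tail of
$\{v_m\}_m$, which is again a contradiction.
\end{proof}

\begin{prp}\label{compact}
If $S_1,\ldots,S_{n+1}\in\Sch(Y)$, then $S_1\cdots S_{n+1}$ is compact.
\end{prp}

\begin{proof}
Otherwise reflexivity gives a weakly null sequence $\{u_i\}_i$ in $Y$ with
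$\inf_i\|S_1\cdots S_{n+1}u_i\|>0$. The $n+2$ sequences
\[
\{u_i\}_i,\quad\{S_{n+1}u_i\}_i,\quad\ldots,\quad
\{S_1\cdots S_{n+1}u_i\}_i
\]
are then weakly null and seminormalized. Along a common subsequence each
has a level. By Theorem \ref{raise} these levels strictly increase, but
there are only $n+1$ levels.
\end{proof}

\begin{prp}\label{factor}
Let $1\le r\le n$ and let $\{x_i\}_i$ be a block sequence.
\begin{enumerate}
\item[(i)] If $\{x_i\}_i$ is $(n-r)$-large, then after thinning there is a
strictly singular operator $U:\X\to Z_r$ with $Ux_i=t_i$ for all $i$.
\item[(ii)] If $\{x_i\}_i$ is $(n-r)$-small and close to a sequence
$\{y_i\}_i$ in $Y$, then for every infinite $M\subset\nn$ there are an
infinite $L\subset M$ and a bounded operator $V:Z_r\to Y$ with $Vt_i=y_i$
for all $i\in L$.
\end{enumerate}
\end{prp}

\begin{proof}
(i) Take $P_i$ and $\theta$ from Lemma \ref{large}. By the Hahn--Banach
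theorem there are functionals $f_i$ with $f_i(x_i)=1$ and
$|f_i(x)|\le\theta^{-1}P_i(x)$ for all $x$. In particular $f_i$ is
supported in $I_i$. By \eqref{lower}, the map $Ux=\sum_if_i(x)t_i$ extends
from $c_{00}$ to a bounded operator into $Z_r$. It is strictly singular
because $\X$ is reflexive.

(ii) We may assume that $\|x_i\|\le1$. For $p\ge1$ let $\mathcal F_p$ be
the hereditary family of finite sets $F$ for which some $f$ in the dual
unit ball satisfies $|f(x_i)|>2^{-p}$ for all $i\in F$. By
unconditionality,
\[
\Big\|\sum_{i\in F}a_ix_i\Big\|\ge2^{-p}\sum_{i\in F}|a_i|
\qquad(F\in\mathcal F_p).
\]
The first alternative of Proposition \ref{dichotomy} for $\mathcal F_p$
would thus give a subsequence generating an $\ell_1^r$ spreading model,
contrary to Corollary \ref{nol1}. So there are infinite sets
$M\supset M_1\supset M_2\supset\cdots$ such that each member of
$\mathcal F_p$ contained in $M_p$ lies in $\Sch_r$. Choose
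$L=\{l_1<l_2<\cdots\}$ with $l_p\in M_p$.

Let $a\in c_{00}$ be supported in $L$ and let $\|f\|\le1$. The set
\[
B_p=\{i\in\supp a:\ 2^{-p}<|f(x_i)|\le2^{1-p}\}
\]
belongs to $\Sch_r$ once $l_1,\ldots,l_{p-1}$ are removed. Hence
\[
\Big|f\Big(\sum_ia_ix_i\Big)\Big|
\le\sum_{p\ge1}2^{1-p}\sum_{i\in B_p}|a_i|
\le\sum_{p\ge1}p2^{1-p}\|a\|_{Z_r}=4\|a\|_{Z_r}.
\]
Setting $Vt_i=y_i$ for $i\in L$ and $Vt_i=0$ otherwise therefore defines an
operator of norm at most $4+\sum_i\|x_i-y_i\|$.
\end{proof}

\begin{prp}\label{noncompact}
Some product of $n$ members of $\Sch(Y)$ is not compact, and $\Sch(Y)$ is
not separable.
\end{prp}

\begin{proof}
For $0\le r\le n$, Proposition \ref{everywhere} gives a block sequence
$\{x^r_i\}_i$ of level $n-r$ that is close to a sequence $\{y^r_i\}_i$ in
$Y$. Thinning each pair, we obtain from Proposition \ref{factor}(i)
strictly singular operators $U_r:\X\to Z_r$ with $U_rx_i^r=t_i$, for
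$1\le r\le n$. The numbering of the sequences now stays fixed.

The sequence $\{x^{r-1}_i\}_i$ is $(n-r)$-small. Applying Proposition
\ref{factor}(ii) for $r=1,\ldots,n$ with nested index sets, we get a single
infinite set $L$ and operators $V_r:Z_r\to Y$ with $V_rt_i=y_i^{r-1}$ for
$i\in L$. Then $S_r=V_rU_r|_Y$ belongs to $\Sch(Y)$, and
$S_ry_i^r-y_i^{r-1}\to0$ along $L$. It follows that
\[
S_1\cdots S_ny_i^n-y_i^0\to0\quad\text{along }L.
\]
Since $\{y_i^0\}_i$ has no convergent subsequence, $S_1\cdots S_n$ is not
compact.

For $A\subset L$ let $R_A$ be the coordinate projection of $Z_1$ onto $A$,
and put $T_A=V_1R_AU_1|_Y\in\Sch(Y)$. Then
$T_Ay_i^1-\mathbf 1_A(i)y_i^0\to0$ along $L$. If $A\triangle B$ is
infinite, this gives
\[
\|T_A-T_B\|\ge\frac{\liminf_i\|y_i^0\|}{\sup_i\|y_i^1\|}>0.
\]
There are uncountably many subsets of $L$ with pairwise infinite symmetric
differences, so $\Sch(Y)$ is not separable.
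\end{proof}

Corollary \ref{reflexive} and Propositions \ref{compact} and
\ref{noncompact} together prove Theorem \ref{main}.

\section*{Problems and Questions}

We have not treated the further results of \cite{ABM} on the ideals
$\mathcal{SS}_k(Y)$ and on the space $\mathfrak X_{0,1}^\omega$. Nor does
our argument answer Problem 1 of that paper, which asks in particular
whether two interlaced subsequences of the basis of $\X$ must be
equivalent. Distinct unit vectors are separated by an interval, so Lemma
\ref{comparison} applies to such subsequences only after blocking.

\end{document}
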